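# All Fock sectors in Wick-Cutkosky model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact integral representation for the contribution $N_n$ of every light-front Fock sector to the norm of a Wick-Cutkosky bound state. At the maximal coupling $\alpha=2\pi$, the two- and three-body sectors carry 97.25% of the norm. The earlier value, 90%, included only part of the three-body graphs. For the ground state at any coupling we prove that these two sectors carry more than 95%, and that the tail falls as $(n!)^{-2}$ up to an exponential factor. All $N_n$ are found in closed form at leading order for $\alpha\to0$, and for abnormal states approaching threshold. For $\alpha\le2\pi$ the latter contain on average only 1.2 to 2.4 exchanged quanta.

## 1. Introduction

In light-front (LF) dynamics [1] a bound state is a superposition of components with $n=2,3,\ldots$ particles, whose contributions $N_n$ to the norm add up to 1. Practical calculations retain a few components, so it matters how much is discarded.

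The Wick-Cutkosky model [2] is the standard test case. Two scalars of mass $m$ form a state of mass $M$ by ladder exchange of massless scalar quanta. Hwang and Karmanov [3, 4] found $N_2$ and computed a three-body contribution. For $\alpha=2\pi$, where $M=0$, they reported
$$N_2=9/14,\qquad N_3\approx26\%,\qquad N_{n\ge4}\approx10\%. \tag{1}$$

Ladder graphs with two quanta in flight were studied in [5, 6]. Higher-sector probabilities for kernels truncated at order $\alpha^2$ were calculated in [7]. For the abnormal solutions, Carbonell, Karmanov and Sazdjian [8] showed that $N_2$ is small. The distribution of the remaining norm has been discussed only indirectly, through form factors [9].

Here we obtain all $N_n$ without truncation. As in [3, 4], $N_n$ is the sum of the ladder graphs for the norm that are cut through an $n$-body state. Self-energy, vertex and crossed graphs are absent from the model. We confirm the first number in (1) and correct the other two.

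Near threshold our integrals reduce to ladders between static lines. Summing such ladders by a wave equation is an idea of [10]. Their near-threshold levels were studied in [11], and the relation of Wilson lines to the Wick-Cutkosky model in [12].

## 2. Bethe-Salpeter amplitude in light-front variables

We put $m=1$ and
$$\lambda=\alpha/\pi,\qquad \varepsilon^2=4-M^2,\qquad Q(\xi)=1-\xi(1-\xi)M^2.$$
The total momentum has $p^+=1$, $p_\perp=0$. Let constituent 1 have plus, minus and transverse momenta $(x,\kappa,k_\perp)$. The inverse propagators of the constituents and of a rung are
$$a_1=k_\perp^2+1-x\kappa,\qquad a_2=k_\perp^2+1-(1-x)(M^2-\kappa),$$
$$a_0=(k_\perp-k'_\perp)^2-(x-x')(\kappa-\kappa').$$
The Bethe-Salpeter (BS) equation for the vertex function is
$$\Gamma(k)=\lambda\int[dk']\,\frac{\Gamma(k')}{a_0\,a_1(k')\,a_2(k')},\qquad [dk]=\frac{dx\,d\kappa\,d^2k_\perp}{2\pi^2i}. \tag{2}$$
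Its solutions with principal quantum number 1 are [2]
$$\frac{\Gamma}{a_1a_2}=2\int_0^1\frac{g(\xi)\,d\xi}{[(1-\xi)a_1+\xi a_2]^3},\qquad 
\Gamma=\lambda\int_0^1\frac{g(\xi)\,d\xi}{Q(\xi)[(1-\xi)a_1+\xi a_2]}, \tag{3}$$
$$g''+\frac{\lambda g}{\xi(1-\xi)Q}=0,\qquad g(0)=g(1)=0. \tag{4}$$

We consider symmetric solutions, $g(\xi)=g(1-\xi)$. The ground state has $g>0$. For it, $\varepsilon/\alpha\to1$ as $\alpha\to0$, while $M=0$ corresponds to $\lambda=2$ and $g=\xi(1-\xi)$. For each $\lambda>1/4$ there is also a sequence of abnormal solutions with $\varepsilon\to0$ [2].

We will use the homogeneous functions
$$G(u,v)=(u+v)\,g\Big(\frac v{u+v}\Big),\qquad d(u,v)=(u+v)^2-M^2uv.$$
They satisfy
$$\partial_u\partial_vG=\lambda G/d,\qquad \partial_uG=f\Big(\frac v{u+v}\Big),\qquad f(\xi)=g-\xi g'. \tag{5}$$

## 3. The $n$-body contributions

### 3.1 Counting quanta in flight

Take the contour $\kappa=(1-x)M^2+i\mathbb R$, which corresponds to imaginary LF time. On it,
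$$\operatorname{Re}a_{1,2}=k_\perp^2+Q(x),\qquad \operatorname{Re}a_0=(k_\perp-k_\perp')^2+(x-x')^2M^2.$$
Each propagator is therefore the Fourier transform of a nonnegative function of time. By (3), so is the ground-state $\Gamma$.

Let rung $j$ end at time $\tau_j$ on line 1 and at time $\sigma_j$ on line 2. Only $0<x<1$ contributes, so both sequences increase. Denote by $\langle O\rangle$ the value of a ladder closed by $\Gamma$ at both ends, with a function $O$ of the time differences inserted. By (2), adding a loop at either end does not change this value. Hence $\langle\cdot\rangle$ is invariant under $j\to j+1$. It is also invariant under $\tau\leftrightarrow\sigma$.

Integration over the length of an interval between successive vertices gives an LF energy denominator. Inserting that length squares the denominator, as required in the norm. A cut through $[\tau_0,\tau_1]$ and $[\sigma_n,\sigma_{n+1}]$ crosses exactly $|n|$ rungs. Thus, with
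$$P_n=\big\langle\,\text{length of }[\tau_0,\tau_1]\cap[\sigma_n,\sigma_{n+1}]\,\big\rangle=P_{-n},$$
we have $N_2=P_0/\mathcal N$ and $N_{n+2}=2P_n/\mathcal N$ for $n\ge1$. Here
$$\mathcal N=\langle\tau_1-\tau_0\rangle=\int[dk]\,\frac{x\,\Gamma^2}{a_1^2a_2}$$
is the charge normalization. For the ground state all $N_n$ are nonnegative.

Integrating the first formula in (3) over $d\kappa/(2\pi i)$ gives $g(x)/(k_\perp^2+Q(x))^2$. This yields the known two-body term [3]:
$$P_0=\int\frac{dx\,d^2k_\perp}{\pi}\frac{x(1-x)g^2}{(k_\perp^2+Q)^4}=\frac13\int_0^1\frac{x(1-x)g^2}{Q^3}\,dx. \tag{6}$$

The three-body graphs evaluated in [3] (Fig. 8 and Eq. (35) there) have a two-body state on each side of the three-body one. They form the part of $P_1$ with $\tau_0<\sigma_1<\tau_1<\sigma_2$. But a three-body state can also begin with an absorption from a four-body state ($\sigma_1<\tau_0$), or end with an emission ($\sigma_2<\tau_1$). These contributions to $N_3$ were counted in (1) as part of $N_{n\ge4}$.

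To include all orderings, write $y_+=\max(y,0)$ and note that $[a,b]\cap[c,e]$ has length
$$(b-c)_+-(a-c)_+-(b-e)_++(a-e)_+.$$
It follows that
$$P_n=R_{n-1}-2R_n+R_{n+1},\qquad R_n=\langle(\tau_0-\sigma_n)_+\rangle. \tag{7}$$
The symmetry $\tau\leftrightarrow\sigma$ gives $R_{-1}=\mathcal N+R_1$. With $S_n=2R_n/\mathcal N$ we obtain
$$\mathcal N=P_0+2R_0-2R_1,\qquad N_{n+2}=S_{n-1}-2S_n+S_{n+1}\quad(n\ge1). \tag{8}$$
We show in Section 4.3 that $R_n\to0$. Consequently $\sum N_n=1$, the mean number of quanta is $S_0$, and
$$N_{\ge n+3}=S_n-S_{n+1}. \tag{9}$$

### 3.2 Integral representation

The quantity $\langle e^{\beta(\tau_0-\sigma_n)}\rangle$ is an $n$-loop ladder in which minus momentum $\beta$ is transferred between the vertices $\tau_0$ and $\sigma_n$. Put
$$\tilde a_1=a_1+\beta x,\qquad \tilde a_2=a_2-\beta(1-x).$$
Each of the $n$ loops contains $1/(\tilde a_1a_2)$, and the final vertex $\tilde\Gamma$ depends on $\tilde a_1,\tilde a_2$.

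For $\ell=b_1a_1+b_2a_2+\tilde b_1\tilde a_1+\tilde b_2\tilde a_2$, completing the square gives the standard integrals
$$\int\frac{[dk']}{a_0\,\ell(k')^3}=\frac1{2D\,\ell(k)},\qquad\int\frac{[dk]}{\ell^4}=\frac1{6D^2}, \tag{10}$$
$$D=d(b_1+\tilde b_1,\,b_2+\tilde b_2)-\beta(b_1\tilde b_2-b_2\tilde b_1).$$

Define $\ell_j=u_0a_1+(u_j-u_0)\tilde a_1+v_ja_2$. The corresponding $D$ is
$$D_j=d_j+\beta v_j(u_j-u_0),\qquad d_j=d(u_j,v_j).$$
With $u_0=1$, Eq. (3) reads $\Gamma=\lambda\int_0^\infty dv_0\,G(u_0,v_0)/(D_0\ell_0)$. In each loop we use
$$\frac1{\ell_j\tilde a_1a_2}=2\int_{u_j}^\infty\!\int_{v_j}^\infty\frac{du_{j+1}\,dv_{j+1}}{\ell_{j+1}^3}.$$
By (10), the next rung turns $2/\ell_{j+1}^3$ into $\lambda/(D_{j+1}\ell_{j+1})$. In the last loop we use
$$\frac{2\tilde\Gamma}{\ell_n^3}=6\lambda\int_0^\infty\!\!\int_0^\infty\frac{(G/d)(u',v')\,du'dv'}{(\ell_n+u'\tilde a_1+v'\tilde a_2)^4}.$$

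Put $u=u_n+u'$ and $v=v_n+v'$. The parameter integral is projective, so we may replace the condition $u_0=1$ by $u+v=1$. This gives
$$\langle e^{\beta(\tau_0-\sigma_n)}\rangle=\int\frac{d\Omega_n}{(Q(v)-\beta w)^2}\prod_{j=0}^{n-1}\frac1{D_j},\qquad w=u_0v-v_nu,$$
where
$$d\Omega_n=\lambda^{n+1}\,G(u_0,v_0)\,\frac{G(u-u_n,v-v_n)}{d(u-u_n,v-v_n)}\;dv\prod_{j=0}^ndu_j\,dv_j.$$
The domain is $0<u_0<\dots<u_n<u=1-v$ and $0<v_0<\dots<v_n<v$. For $n=0$ the same result follows from the first formula in (3). Since $w\le1/4$ and $Q\ge\varepsilon^2/4$, it continues analytically from imaginary $\beta$ to $0\le\operatorname{Re}\beta<\varepsilon^2$.

Now use $y_+=\int d\beta\,e^{\beta y}/(2\pi i\beta^2)$ along a vertical line inside this strip, and close the contour to the right. The $D_j$ have no zeros there. The only singularity is the double pole at $\beta=Q/w$, present when $w>0$. Its residue gives
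$$\boxed{\,R_n=\int d\Omega_n\,\frac{w_+}{Q(v)^3}\Big[2+\sum_{j=0}^{n-1}\Big(1-\frac{d_j}{D_j}\Big)\Big]\prod_{j=0}^{n-1}\frac1{D_j}\,\bigg|_{\beta=Q(v)/w}} \tag{11}$$
Equations (6), (8) and (11) express every $N_n$ through $g$, for any $M$.

For $n=1$, the $v_0$ and $u_1$ integrals are done with (5). For $n=0,1$ we substitute $(u_0,v_n)=\rho(1-x,x)$ and $(u-u_0,v-v_n)=(1-\rho)(1-y,y)$. With $\zeta=\rho x+(1-\rho)y$, the result is
$$R_0=2\lambda\int_{x<y}\!dx\,dy\,(y-x)\frac{g(x)g(y)}{Q(y)}\int_0^1\frac{\rho^3(1-\rho)\,d\rho}{Q(\zeta)^3}, \tag{12}$$
$$R_1=2\int_{x<y}\!dx\,dy\,(y-x)f(x)f(1-y)\int_0^1\frac{\rho^2(1-\rho)^2\,d\rho}{Q(\zeta)^3}. \tag{13}$$

### 3.3 Threshold limit

Put
$$u_j=ut_j,\qquad v_j=vs_j,\qquad r_j=t_j-s_j,\qquad T=t_0-s_n.$$
Then $w=uvT$, the domain in (11) becomes $0<s_0<\dots<s_n<t_0<\dots<t_n<1$, and
$$D_j=(ut_j-vs_j)^2+\varepsilon^2uv\,t_js_j+Q\,s_j(t_j-t_0)/T. \tag{14}$$
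As $\varepsilon\to0$, the weight $Q^{-3}$ concentrates at $u=v=1/2$, where $D_j\to r_j^2/4$. With $I=\int_0^1Q^{-3}dv\sim\text{const}\cdot\varepsilon^{-5}$, this leads to
$$R_n\simeq\frac I8\,\lambda^{n+1}\int T\,G(t_0,s_0)\,G(1-s_n,1-t_n)\prod_{j=0}^n\frac{dt_j\,ds_j}{r_j^2}. \tag{15}$$
The Appendix justifies (15). For abnormal states it gives the limit of $R_n/I$. For the ground state it gives the leading logarithm, with the cutoff $T>\varepsilon$.

Both cases involve $n$ static rungs crossing a point $y$:
$$\int\limits_{s_1<\dots<s_n<y<t_1<\dots<t_n}\frac{ds_2\cdots ds_n\;dt_1\cdots dt_{n-1}}{\prod_{j=1}^n(t_j-s_j)^2}=\frac{c_n}{(t_n-s_1)^2}. \tag{16}$$
Here $c_n$ is a constant, because $dt\,ds/(t-s)^2$ is Möbius invariant and increasing Möbius maps act transitively on ordered triples $(s_1,y,t_n)$.

To find $C(\lambda)=\sum_{n\ge1}c_n\lambda^n$, put $y=0$ and integrate also over $t_n>0$. By scaling, the sum over all rungs after the first is a function $F$ of $X=s_1/(s_1-t_1)$. It obeys
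$$F=1+\lambda\int_{s_1}^0ds\int_{t_1}^\infty\frac{F\,dt}{(t-s)^2}.$$
Differentiation gives $(X(1-X)F')'=\lambda F$ with $F(0)=1$. Hence $F={}_2F_1(\Delta,1-\Delta;1;X)$, where $\Delta(1-\Delta)=\lambda$. Taking $s_1=-1$, we find
$$C=\lambda\int_0^1F\,dX=\lim_{X\to1}X(1-X)F'=\frac{\sin\pi\Delta}{\pi}.$$
Equivalently,
$$C(\lambda)=\frac1\pi\cosh\Big(\pi\sqrt{\lambda-\tfrac14}\Big)=\lambda\prod_{j\ge1}\Big(1+\frac{\lambda}{j(j+1)}\Big). \tag{17}$$
In particular, $c_1=c_2=1$, $c_3=2-\pi^2/6$ and $c_4=5-\pi^2/2$.

## 4. Results

### 4.1 Small coupling

Normalize the ground state by $g(1/2)=1$, so that $P_0\simeq I/12$. The logarithm in (15) comes from $\varepsilon\ll T\ll1$ with all $r_j$ of order $T$. There the product of the two $G$'s tends to $4t_0(1-t_0)$, whose integral is $2/3$.

The remaining integral is scale invariant. Writing $T=\int_{s_n}^{t_0}dy$ and using (16), it becomes $c_{n+1}\int d\log(t_n-s_0)$. The coefficient of the logarithm does not depend on which length is used as the scale. Therefore $R_n\simeq(I/12)\,c_{n+1}\lambda^{n+1}\log(1/\varepsilon)$. By (8), for each fixed $n\ge1$,
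$$\boxed{\,N_{n+2}=2c_n\Big(\frac\alpha\pi\Big)^n\log\frac1\alpha\;\big(1+o(1)\big),\qquad\alpha\to0.\,} \tag{18}$$
The case $n=1$ reproduces [3, 4]. Every higher sector also contains exactly one power of the logarithm at leading order.

### 4.2 Maximal coupling

At $M=0$ we have $\lambda=2$, $Q=1$, $g=\xi(1-\xi)$ and $f=\xi^2$. Equations (6), (12), (13) and (8) give
$$P_0=\frac1{420},\qquad R_0=\frac1{1400},\qquad R_1=\frac1{18900},\qquad\mathcal N=\frac1{270}.$$
Thus $N_2=9/14$. This checks the method, since in [3] the normalization was obtained independently from the covariant form factor. We also get
$$S_0=\frac{27}{70},\qquad S_1=\frac1{35}. \tag{19}$$
By (9), already $N_{\ge4}\le1/35$.

For $R_2$ it is simpler to treat the two loops symmetrically. By (3) and (5),
$$\frac{\Gamma}{\tilde a_1a_2}=2\int_{\xi+\eta<1}\frac{\xi^2}{(1-\eta)^2}\frac{d\xi\,d\eta}{\ell^3},$$
$$\ell=(1-\xi-\eta)a_1+\eta\tilde a_1+\xi a_2=k_\perp^2-(x-\xi)(\kappa-\beta\eta)+1+\beta\xi\eta.$$
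The final vertex gives the same expression with
$$\ell'=k_\perp'^2-(x'-1+\xi')(\kappa'-\beta+\beta\eta')+1+\beta\xi'\eta'.$$

Exponentiate $\ell,\ell',a_0$ with parameters $A,B,E$, and put $1/H=1/A+1/B+1/E$. The Gaussian integrals give $(H/ABE)^2e^{-A-B+\beta Y}$, where
$$Y=L(1-\xi-\xi')-A\xi\eta-B\xi'\eta',\qquad L=H(1-\eta-\eta').$$
Since $H^2dE/E^2=dH$,
$$R_2=2\int\frac{\xi^2\xi'^2\,d\xi\,d\eta\,d\xi'd\eta'}{(1-\eta)^2(1-\eta')^2}\int_{H/A+H/B<1}dA\,dB\,dH\;e^{-A-B}\,Y_+.$$
In this domain $Y>0$ requires $L>0$. For $L>0$, the conditions $\xi+\eta<1$ and $\xi'+\eta'<1$ follow from $Y>0$ and $H<A,B$. Hence
$$\int\xi^2\xi'^2\,Y_+\,d\xi\,d\xi'=\frac{L^7}{1260\,(L+A\eta)^3(L+B\eta')^3}.$$

Substitute $(\eta,\eta')=(U,U')/(1+U+U')$, $a=H/A$ and $b=H/B$. All powers of $1+U+U'$ cancel. The $U$ integral is $\int_0^\infty dU\,(1+U/a)^{-3}(1+U)^{-2}=a\,h(a)$, where
$$h(a)=\int_0^1\frac{x^3\,dx}{(a+x-ax)^2}=\frac{\frac12-3a+\frac32a^2+a^3-3a^2\log a}{(1-a)^4}.$$
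The $U'$ integral is $b\,h(b)$. Integrating over $H$, we obtain
$$S_2=\frac{36}7\int_{a+b<1}\frac{a^3b^3}{(a+b)^4}\,h(a)h(b)\,da\,db=\frac9{980}\,\overline{h(a)h(b)}. \tag{20}$$
The bar denotes the average with probability density $560\,a^3b^3/(a+b)^4$. Its moments are
$$\overline a=\tfrac25,\qquad\overline{a^2}=\tfrac5{27},\qquad\overline{ab}=\tfrac4{27},\qquad\overline{a^2b}=\tfrac4{63},\qquad\overline{a^2b^2}=\tfrac5{198}.$$

Since $h$ is log-convex, Jensen's inequality gives $\overline{hh}\ge h(2/5)^2>0.1143$. Since $h'''<0$, the function $h$ lies below the quadratic matching
$$h(0)=\tfrac12,\qquad h(\tfrac12)=12\log2-8,\qquad h'(\tfrac12)=144\log2-100.$$
Thus $h\le\frac12-0.542a+0.356a^2$, and the moments give $\overline{hh}<0.1214$. Hence $0.00104<S_2<0.00112$, and
$$\boxed{\,N_3=\frac{23}{70}+S_2\approx33.0\%,\qquad N_{\ge4}=\frac1{35}-S_2\approx2.75\%,\qquad N_{\ge5}<0.112\%.\,} \tag{21}$$

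### 4.3 Arbitrary coupling

For the ground state with any $0<\alpha\le2\pi$ we show that
$$\boxed{\,N_{\ge4}\le S_1\le\frac{34-48\log2}{15}\,N_2<0.0486\,N_2.\,} \tag{22}$$
In particular, $N_2+N_3>95\%$.

First, $W=-g''$ is nondecreasing on $(0,1/2)$. Indeed, nonnegative symmetric functions with this property are positive superpositions of indicators of intervals $(e,1-e)$. If $W$ is twice such an indicator, then $g/[\xi(1-\xi)]$ equals $(1-2e)/(1-\xi)$ for $\xi<e$ and $1-e^2/[\xi(1-\xi)]$ for $e<\xi<1/2$. This is nondecreasing, as is $1/Q$. The positive integral operator $W\mapsto g/[\xi(1-\xi)Q]$ therefore preserves the class, and its normalized iterates converge to the ground state.

Next, changing variables from $\rho$ to $\zeta$ in (13) gives $R_1=2\int_0^1 J(\zeta)Q^{-3}d\zeta$, where
$$J(\zeta)=\int_0^\zeta dx\int_\zeta^1dy\,f(x)f(1-y)\,\varphi\Big(\frac{\zeta-x}{y-\zeta}\Big),\qquad\varphi(t)=\frac{t^2}{(1+t)^4}.$$
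We need two bounds, valid for every $q>0$:
$$\int_0^1\!\!\int_0^1(1-r)^2(1-s)^2\varphi(qr/s)\,dr\,ds\le K=\frac{17-24\log2}{90}, \tag{23}$$
$$\int_0^1(1-r)^2\varphi(qr)\,dr\le\frac1{\sqrt{4200}}<4K. \tag{24}$$

The left side of (23) equals $\frac16\int_0^\infty Z(q\tau)Z(\tau)\,d\tau/\tau$, with $Z(\tau)=\int_0^1(1-r)^2(\tau r)^2e^{-\tau r}dr$. By the Schwarz inequality it is largest at $q=1$, where it equals $\frac1{30}\int_0^1(5-4t+t^2)\varphi(t)\,dt=K$. Equation (24) is the Schwarz inequality with $\int_0^1r(1-r)^4dr=1/30$ and $\int_0^\infty\varphi^2dt/t=1/140$.

By symmetry take $\zeta\le1/2$, and write $\omega=\zeta(1-\zeta)$. Split $W=W_1+W_2$, where $W_1=\min(W,W(\zeta))$, so that $W_2$ is supported in $[\zeta,1-\zeta]$. The corresponding parts of $f$ and of $g(\zeta)$ are
$$f_i(x)=\int_0^x\xi W_i\,d\xi,\qquad g_i=(1-\zeta)f_i(\zeta)+\zeta f_i(1-\zeta).$$
The ratio $f_1(x)/x^2$ is nondecreasing on $(0,1-\zeta)$. Let $a\le b$ be its values at $\zeta$ and $1-\zeta$. Then
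$$g_1=\omega\,[\zeta a+(1-\zeta)b]\ge\omega\sqrt{ab}\ge\omega a.$$
In $J$ we have $f(x)\le ax^2$ and $f_1(1-y)\le b(1-y)^2$. By (23), the part containing $f_1(1-y)$ is at most $Kab\,\omega^3\le K\omega g_1^2$.

For the other part put $\mu=\int W_2$. Since $W_2$ is symmetric, $g_2=\zeta\mu/2$ and
$$\int_\zeta^1f_2(1-y)\,dy=\int\Big(\xi(1-\xi)-\frac\zeta2\Big)W_2\,d\xi\le\frac{\mu(1-\zeta)^2}4.$$
By (24), this part is at most $Ka\mu\,\zeta^3(1-\zeta)^2\le2K\omega g_1g_2$. Altogether $J\le K\omega g^2$. Comparison with (6) gives $R_1\le6KP_0$, which proves (22).

We now turn to large $n$. Put $E_j=u_j(u_0+v_j)/u_0$. The identity $u_0=w+u(u_0+v_n)$ implies $u_0\ge4wE_j$. Using also $d_j\ge\varepsilon^2(u_j+v_j)^2/4$ and $Q\ge\varepsilon^2/4$, we find in (11)
$$D_j\ge\frac{\varepsilon^2}4\Big[(u_j+v_j)^2+4E_j(E_j-u_j-v_j)\Big]=\frac{\varepsilon^2}4(2E_j-u_j-v_j)^2\ge\frac{\varepsilon^2}4E_j^2.$$
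The measure $du_j\,dv_j/E_j^2$ on $u_j>u_0$, $v_j>0$ is a product of two probability measures. Its ordered integral over $j=1,\dots,n-1$ is therefore at most $1/((n-1)!)^2$. The bracket in (11) is at most $n+1$, so
$$S_n\le\frac{n+1}2\,\frac{(4\lambda/\varepsilon^2)^{n-1}}{((n-1)!)^2}\,S_1\qquad(n\ge1). \tag{25}$$
The same argument with $|G|$ proves $R_n\to0$ for abnormal states.

For a lower bound in the ground state, restrict (11) to $v\in[\frac14,\frac34]$, $s_j\in[\frac18,\frac14]$ and $t_j\in[\frac34,\frac78]$. This gives $S_n\ge c^{n+1}/((n+1)!)^2$ for some $c>0$. Since $(S_n-S_{2n})/n\le N_{\ge n+3}\le S_n$, at every fixed coupling
$$\log N_{\ge n}=-2n\log n+O(n). \tag{26}$$

### 4.4 Abnormal states

Fix $\lambda>1/4$ and follow the abnormal sequence $\varepsilon\to0$, with $g'(0)=1$. In (15), $G$ is now built from the solution of (4) at $M=2$ on $\xi<1/2$. Write $T=\int_{s_n}^{t_0}dy$ and iterate the integrated form of (5),
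$$G(t_0,s_0)=G(y,s_0)+\lambda\int_y^{t_0}dt\int_0^{s_0}ds\,\frac{G(t,s)}{(t-s)^2}.$$
Do the same at the other end. Each iteration adds one rung crossing $y$. A configuration with $k$ rungs occurs $k-n$ times, once for each position of the original $n+1$ consecutive rungs. By (16),
$$\frac{8R_n}I\to\mathcal X\sum_{k>n}(k-n)c_k\lambda^k,\qquad
\mathcal X=\int\limits_{0<s<y<t<1}\frac{G(y,s)\,G(1-y,1-t)}{(t-s)^2}\,ds\,dy\,dt. \tag{27}$$
The expansion converges absolutely, because $C$ is entire and $|G(t,s)|\le\text{const}\cdot\sqrt{t-s}$ (see the Appendix).

The constant $\mathcal X$ is positive. To see this, scale the interval $(0,1)$ in the $n=0$ integral (15) to $(0,L)$ and integrate with $e^{-L}dL$. This gives
$$6\,\mathcal X\,C'(\lambda)=\int_0^\infty\frac{e^{-r}dr}r\Big[\int_0^\infty e^{-s}G(s+r,s)\,ds\Big]^2>0.$$

By the bound $|g|\le\text{const}\cdot Q^{1/4}$ of the Appendix, $P_0/I=O(\varepsilon)$. So $\mathcal X$ cancels in (8), and with $\nu=\sqrt{\alpha/\pi-1/4}$ we obtain
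$$\boxed{\,N_2\to0,\qquad N_{n+2}\to\frac{\pi c_n(\alpha/\pi)^n}{\cosh\pi\nu},\qquad S_0\to\frac{\alpha\tanh\pi\nu}{2\nu}.\,} \tag{28}$$

By (17), the limiting number of quanta is distributed as 1 plus a sum of independent Bernoulli variables with means $\lambda/(\lambda+j(j+1))$, $j\ge1$. Its mean increases from $\pi^2/8\approx1.23$ at $\alpha\to\pi/4$ to about $2.37$ at $\alpha=2\pi$. The largest sector is the three-body one for $\alpha<\pi$ and the four-body one for $\pi<\alpha\le2\pi$. At $\alpha=5$, the value used in [8, 9], Eq. (28) gives
$$N_3\approx26\%,\qquad N_4\approx42\%,\qquad N_5\approx24\%,\qquad N_6\approx7\%.$$
These abnormal states lose their two-body component at threshold, but they remain few-body systems.

## Appendix. Estimates near threshold

Here $n$ is fixed, the factor $\lambda^{n+1}$ is omitted, and $\lesssim$ hides constants independent of $\varepsilon$.

**Bounds on $g$.** The ground state is concave with $g(1/2)=1$, so $1-|2\xi-1|\le g\le1$.

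For an abnormal state with $g'(0)=1$, continuity of (4) in $M$ gives convergence of $g$ and $g'$ on compact subsets of $[0,1/2)$. On $[1/4,3/4]$ put $2\xi-1=(\varepsilon/M)\sinh\chi$ and $g=Q^{1/4}\psi$. Then
$$\frac{d^2\psi}{d\chi^2}+\Big[\frac{\lambda}{M^2\xi(1-\xi)}-\frac14+\frac3{4\cosh^2\chi}\Big]\psi=0.$$
The bracket is the positive constant $4\lambda/M^2-1/4$ plus a nonnegative function whose integral over this range of $\chi$ is bounded uniformly in $\varepsilon$. Gronwall's inequality bounds $\psi$. Hence $|g|\lesssim Q^{1/4}$, and $|G|\lesssim d^{1/4}$ in the domain of (11).

**The region $|z|>1/2$, where $z=v-u$.** Here $Q>1/4$ and $Q/w\ge1$. Thus
$$D_j\ge\varepsilon^2(u_0+v_0)^2/4+v_j(u_j-u_0).$$
Each integration with $0<j<n$ costs at most the square of $\log[2/(\varepsilon(u_0+v_0))]$, up to a constant. Each end factor obeys $|G/d|(u',v')\lesssim\varepsilon^{-2}/(u'+v')$, which is integrable. This region therefore contributes $O(\varepsilon^{-4}\log^{2n}(1/\varepsilon))=o(I)$.

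**The region $|z|\le1/2$.** Put $\gamma=\varepsilon^2uv/Q\le1$ and $\theta_j=(t_j-t_0)/r_j\le1$. From (14), with $Q\ge z^2$ and $T\le r_j$,
$$D_j\ge(ur_j-zs_j)^2+(\gamma+\theta_j)z^2s_j^2\ge\frac{(\gamma+\theta_j)\,r_j^2}{48}.$$
The last step minimizes over $zs_j$. Similarly, the final $d$ in $d\Omega_n$ is at least $\gamma r_n^2/48$.

For $0<j<n$ use $\gamma+\theta_j\ge\gamma^\delta\theta_j^{1-\delta}$ with $\delta=1/(4n)$. Integration over $t_j>t_0$ and $s_0<s_j<s_n$ then gives
$$\int\frac{dt_j\,ds_j}{D_j}\lesssim\gamma^{-\delta}\log(r_0/T).$$
With $r=r_0$ or $r_n$, the end factors satisfy
$$|G/d|\lesssim\gamma^{-1}r^{-2}\min\big(1,\sqrt{r/\varepsilon}\,\big)\quad\text{(ground state)},\qquad |G/d|\lesssim\gamma^{-1}r^{-3/2}\quad\text{(abnormal states)}.$$
The first bound also uses $G\le2\sqrt d/\varepsilon$.

The total loss is at most $\gamma^{-9/4}\lesssim(1+z^2/\varepsilon^2)^{9/4}$. It is integrable against
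$$\frac{dv}{I\,Q^3}\lesssim\frac{d(z/\varepsilon)}{(1+z^2/\varepsilon^2)^{3}}.$$
After integration over $r_0,r_n>T$, the remaining density in $T$ is $\lesssim\min(1/T,1/\varepsilon)$ for the ground state and $\lesssim T^{-1/2}$ for abnormal states. For $n=0$, where $r_0=T$ and there is only one denominator, these bounds hold directly.

For abnormal states, dominated convergence now proves (15). For the ground state, the range $T<\varepsilon$ contributes $O(I)$. In the range $T>\varepsilon$, divide by $I\log(1/\varepsilon)$ and apply dominated convergence in the variables $z/\varepsilon$, $t_0$, $\log T/\log\varepsilon$, $(t_j-t_0)/T$ and $(s_n-s_j)/T$. This gives the leading logarithm used in Section 4.1.

## References

1. J. Carbonell, B. Desplanques, V. A. Karmanov and J.-F. Mathiot, Phys. Rep. **300** (1998) 215.
2. G. C. Wick, Phys. Rev. **96** (1954) 1124; R. E. Cutkosky, Phys. Rev. **96** (1954) 1135.
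3. D. S. Hwang and V. A. Karmanov, *Many-body Fock sectors in Wick-Cutkosky model*, hep-th/0405035.
4. V. A. Karmanov and D. S. Hwang, *Higher Fock sectors in Wick-Cutkosky model*, hep-th/0410050.
5. N. C. J. Schoonderwoerd, B. L. G. Bakker and V. A. Karmanov, hep-ph/9806365.
6. J. H. O. Sales, T. Frederico, B. V. Carlson and P. U. Sauer, nucl-th/9909029.
7. C.-R. Ji and Y. Tokunaga, Phys. Rev. D **86** (2012) 054011.
8. J. Carbonell, V. A. Karmanov and H. Sazdjian, Eur. Phys. J. C **81** (2021) 50.
9. V. A. Karmanov, *Systems dominated by exchange particles*, arXiv:2209.09816.
10. J. K. Erickson, G. W. Semenoff, R. J. Szabo and K. Zarembo, Phys. Rev. D **61** (2000) 105006.
11. I. R. Klebanov, J. Maldacena and C. B. Thorn, hep-th/0602255; R. C. Brower, C.-I Tan and C. B. Thorn, hep-th/0603256.
12. S. Caron-Huot and J. M. Henn, Phys. Rev. Lett. **113** (2014) 161601.
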